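\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\begin{abstract}
A symbolic model is complete when it can show that no controller exists, as well as produce one. For nonlinear systems, completeness has been obtained from incremental stability, from monotonicity or local controllability, or by changing the problem through added noise. We show that for generic control--affine systems none of these is needed. With at least two inputs, an open and dense set of systems has finite approximately bisimilar models of every precision $\eta$, once the constraints are given a slack of order $\sqrt\eta$. With a single input this fails on an open set of systems, but completeness survives. For any positive number of inputs, and with the input constraint enforced exactly, two finite games give upper and lower bounds that converge, for a residual set of systems, to the optimal value of an arbitrary Lipschitz infinite--horizon objective. On average over an explicit two--parameter family of perturbations, the gap is of order $\sqrt\eta$. In particular, for generic systems the best robustness margin of every linear temporal logic formula is computable, and finite--state controllers come arbitrarily close to it.
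\end{abstract}

\title[Complete symbolic models for generic control systems]{Complete symbolic models\\ for generic nonlinear control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Symbolic control replaces a differential equation by a finite transition system, on which controllers are computed by solving games. Ideally the finite problem is solvable exactly when the original one is. Pola, Girard and Tabuada \cite{PGT} obtained such a two--sided guarantee, up to any prescribed precision, for incrementally stable systems. Stability serves to dissipate the quantization error made at each step. Without it, these errors may add up to a symbolic behavior that the system cannot imitate.

Work on this difficulty falls into four groups:
\begin{itemize}
\item[(i)] \textbf{Approximate bisimulation}: two--sided models under incremental stability \cite{PGT,GPT};
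\item[(ii)] \textbf{Sound abstractions}: one--sided models under weaker assumptions \cite{Tab,ZPMT,RWR};
\item[(iii)] \textbf{Robust completeness}: guarantees relative to a system perturbed by noise \cite{Fra,AB,Liu17};
\item[(iv)] \textbf{Structured problems}: completeness for particular objectives \cite{RR}, along locally controllable trajectories \cite{Liu21}, or for monotone systems \cite{SMMGA}.
\end{itemize}
Section \ref{sec:disc} returns to each of them. Completeness with respect to the original, unperturbed system has remained open in general; see \cite{Liu21} and the account of related work in \cite{SMMGA}.

We settle this question for generic control--affine systems, in every dimension and for every sampling time. \emph{For an open and dense set of systems with at least two inputs, a uniform grid is approximately bisimilar to the system with slightly relaxed constraints (Theorem \ref{th:bisim}), also when the inputs are piecewise constant (Theorem \ref{th:digital}). For a residual set of systems with at least one input, synthesis on the grid is asymptotically complete, with no relaxation of the input constraint (Theorem \ref{th:main}).} The second statement is the main result. It covers generic switched systems with two or more modes.

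Two ideas lead to it. First, a single input cannot in general cancel quantization errors, because along singular trajectories it pushes the state to one side only. We show that subtracting a small multiple of $[g,[g,f]]$ from the drift $f$ pushes to the other side, along all singular trajectories at once. The deformed system can therefore follow every run of the symbolic model of the undeformed one. Second, this bounds the pessimistic symbolic value by a \emph{translate}, in parameter space, of the optimistic one. Since integrals barely change under small translations, the two values are close on average.

\section{Control systems and genericity notions}

\subsection{Notations}
We write $\|\cdot\|$ for the infinity norm and $K^r$ for the closed $r$--neighborhood of a set $K$. We set $[K]_\eta=K\cap\eta\mathbb Z^n$ and let $[x]$ be a point of $\eta\mathbb Z^n$ nearest to $x$, chosen by a fixed rule, so that $\|x-[x]\|\le\eta/2$. The Lie bracket is $[X,Y]=DY\,X-DX\,Y$, and $L_X$ is the derivative along $X$. A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives.

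A sampling time $\tau>0$ is fixed throughout. For a function $u$ on $[0,\tau]$ we use the essential supremum $\|u\|_\infty$ and the norm $\|u\|_*=\max_t\|\int_0^tu\|$. Closed balls of $L^\infty$ are compact for $\|\cdot\|_*$, by the Arzel\`a--Ascoli theorem. An \emph{$N$--step function} is constant on each of $N$ equal subintervals of $[0,\tau]$. It is \emph{dyadic} if $N$ is a power of $2$.

\subsection{Control systems}

\begin{definition}
Let $n\ge2$ and $m\ge1$. A \emph{control system} is a tuple $\Sigma=(f,g_1,\dots,g_m)$ of smooth vector fields on $\R^n$. Its trajectories are the solutions of
\[
\dot x=F_{u(t)}(x),\qquad F_u:=f+\sum_{i=1}^m u_ig_i,
\]
with $u$ bounded and measurable. The trajectory starting at $x$ is $\x(\cdot,x,u)$.
\end{definition}

The space of systems carries the topology of $C^\infty$ convergence on compact sets, and is a Baire space. Constraints are given by a compact set $K\subset\R^n$ and a compact set $U\subset\R^m$ whose convex hull $\bar U$ has the origin in its interior. The set $U$ may be finite. Taking the vertices of a simplex gives all switched systems with $m+1$ modes.

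There is $\Lambda\ge2$, locally uniform in $\Sigma$, with the following property. If $u,v$ take values in $\bar U$ and $\x(\cdot,x,u)$ stays in $K^1$ on $[0,\tau]$, then
\begin{equation}\label{lip}
\|\x(\cdot,x,u)-\x(\cdot,y,v)\|_\infty\le\Lambda\,(\|x-y\|+\|u-v\|_*)
\end{equation}
whenever the right--hand side is at most $1$; in particular the second trajectory exists. To see this, integrate $\int(v_i-u_i)\,g_i(\x(t,x,u))\,dt$ by parts and apply Gronwall's inequality.

\subsection{Genericity notions}
The following properties take the place of incremental stability.

\begin{definition}
A \emph{Goh extremal} in $K$ consists of a trajectory $x$ in $K$, defined on a nontrivial interval, its input $u$, with values in $\R^m$, and a nonzero row vector solution of $\dot p=-p\,DF_{u(t)}(x)$, such that
\[
p\,g_i(x)\equiv0,\qquad p\,[g_i,g_j](x)\equiv0\qquad\text{for all }i,j.
\]
It is \emph{degenerate} if also $p\,[g_i,[g_i,F_{u(t)}]](x)=0$ almost everywhere, for all $i$. The system is \emph{regular} on $K$ if it has no Goh extremal in $K$. It is \emph{nondegenerate} on $K$ if it has no degenerate one.
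\end{definition}

Regular systems are nondegenerate. The next theorem is close to results of Bonnard and Kupka \cite{BK} and of Chitour, Jean and Tr\'elat \cite{CJT}, and uses their method of counting conditions on jets. We prove it in full because we must also cover equilibria and points where the vector fields are dependent.

\begin{theorem}\label{th:gen}
Let $k=2n+2$. There is a closed semialgebraic set $\mathcal Z$ of $k$--jets of systems, of codimension greater than $n$, such that any system whose jets at the points of $K$ avoid $\mathcal Z$ is regular on $K$ if $m\ge2$, and nondegenerate on $K$ if $m=1$. These systems form an open and dense set. For each $d\ge k$, this set contains almost every polynomial system of degree at most $d$.
\end{theorem}

We first replace measurable inputs by smooth ones. We repeatedly use that a Lipschitz function vanishing on a set has zero derivative almost everywhere on that set.

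\begin{lemma}\label{lem:smooth}
Let $z$ solve $\dot z=H_0(z)+\sum u_iH_i(z)$, with $H_i$ smooth and $u$ bounded and measurable. Let $h$ be a smooth map with $h(z(t))=0$ on a set $I$ of positive measure. Then there are $t_0\in I$ and a smooth input $\tilde u$, with $\tilde u(0)=u(t_0)$, whose trajectory $\tilde z$ from $z(t_0)$ makes $h(\tilde z(t))$ flat at $t=0$.
\end{lemma}

\begin{proof}
Let $S$ be an embedded submanifold of least dimension that contains $z(t)$ for $t$ in a subset of $I$ of positive measure, and replace $I$ by that subset. Suppose a smooth function $\varphi$ on $S$ vanishes at $z(t)$ for almost all $t\in I$. Since $\{\varphi=0,\ d\varphi\ne0\}$ is a submanifold of smaller dimension, $d\varphi$ vanishes at almost all of these points. By induction on the order of derivatives, $\varphi$ is flat at $z(t)$ for almost all $t\in I$. This remains true when $S$ and $I$ are shrunk.

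After shrinking, choose coordinates $z=(z',z'')$ with $S=\{z''=0\}$. For almost all $t\in I$, the vector $u(t)$ solves the linear system $H_0''+\sum u_iH_i''=0$ at $z(t)$. Shrinking again, its matrix has constant rank $r$ at these points, and a fixed $r\times r$ submatrix is invertible near $S$. Solving the corresponding $r$ equations gives a smooth expression $u=\kappa(z,\hat u)$, affine in the remaining components $\hat u$. The residual $H_0''+\sum\kappa_iH_i''$ is affine in $\hat u$. Its coefficients vanish at $z(t)$ for almost all $t\in I$, because the system is consistent and has rank $r$ there.

Choose $t_0\in I$ such that $u(t_0)$ solves the linear system, and such that these coefficients and $h$, restricted to $S$, are flat at $z(t_0)$. Fix $\hat u=\hat u(t_0)$ and let $\tilde z$ be the integral curve of $H=H_0+\sum\kappa_iH_i$ through $z(t_0)$. The curve in $S$ through $z(t_0)$ defined by $\dot z'=H'(z',0)$ solves $\dot z=H(z)$ up to a flat error, so it has the same Taylor series as $\tilde z$. Take $\tilde u=\kappa(\tilde z,\hat u)$.
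\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
If $m\ge2$, let $(X,X')=(g_1,g_2)$ and $\beta=[g_1,g_2]$. If $m=1$, let $(X,X')=(g_1,f)$ and $\beta=[g_1,[g_1,f]]$. Consider a Goh extremal, degenerate if $m=1$, so that $p\,\beta\equiv0$. We show that at some point of it the jet of $\Sigma$ belongs to one of finitely many semialgebraic sets of codimension greater than $n$. There are four cases.

\emph{Case 1: on a set of positive measure, $\dot x\ne0$ and both $X$ and $X'$ are multiples of $\dot x$.} The condition $X=X'=0$ has codimension $2n$. Otherwise we may assume, by symmetry, that $\dot x$ is a nonzero multiple of $X$ on a set of positive measure. Differentiating $X\wedge X'=0$ repeatedly gives a point where $X\neq0$ and $L_X^j(X\wedge X')=0$ for $0\le j\le n$. Suppose, say, that the component $X_1$ is nonzero. The equations $L_X^j(X_1X_l'-X_lX_1')=0$, $2\le l\le n$, are triangular in the variables $\partial_1^jX_l'$, with diagonal entries $X_1^{j+1}$. The codimension is thus at least $n^2-1>n$.

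\emph{Case 2: $x$ is not constant and Case 1 does not occur.} Then $\dot x$ and $g_\iota$ are independent on a set of positive measure, for some $\iota\le\min(m,2)$. Apply Lemma \ref{lem:smooth} to $z=(x,p)$ on this set. We get a smooth input $\tilde u$ and a solution $(x,p)$ with $\|p(0)\|=1$, with $\dot x(0)$ and $g_\iota(x(0))$ independent, and with
\begin{equation}\label{jets}
\frac{d^j}{dt^j}\Big|_{0}p\,g_i(x)=0,\qquad\frac{d^j}{dt^j}\Big|_{0}p\,\beta(x)=0\qquad(1\le i\le m,\ 0\le j\le2n).
\end{equation}
These equations are polynomial in the $k$--jet of $\Sigma$, in $p(0)$, and in $\tilde u(0),\dots,\tilde u^{(2n-1)}(0)$. We claim that their differentials with respect to the jet are independent.

Choose functions $\varphi,\zeta$ near $x(0)$ with $\varphi(x(t))=t$, $\zeta(x(t))=0$ and $L_{g_\iota}\zeta(x(0))=1$. Choose a vector $e$ with $p(0)e=1$. Consider the following first--order variations of $\Sigma$.
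\begin{itemize}
\item Add $\varphi^je$ to $g_i$ and $-\tilde u_i(\varphi)\varphi^je$ to $f$. The variation of $F_{\tilde u(t)}$ vanishes at $x(t)$, and its Jacobian there is $O(t^j)$. So $x$ is unchanged and $p$ varies by $O(t^{j+1})$. Hence $p\,g_i$ varies by $t^j+O(t^{j+1})$, and $p\,g_l$ by $O(t^{j+1})$ for $l\ne i$.
\item If $m\ge2$, let $\{\iota,i\}=\{1,2\}$, and add $\varphi^j\zeta e$ to $g_i$ and $-\tilde u_i(\varphi)\varphi^j\zeta e$ to $f$. If $m=1$, add $\frac12\varphi^j\zeta^2e$ to $f$. The variation of $F_{\tilde u(t)}$ vanishes at $x(t)$ together with its Jacobian. So $x$, $p$ and all $p\,g_l$ are unchanged, while $p\,\beta$ varies by $\pm t^j+O(t^{j+1})$.
\end{itemize}
The resulting matrix is triangular, which proves the claim. Eliminating $p(0)$ and the input leaves a set of jets of codimension at least
\[
(m+1)(2n+1)-2nm-(n-1)=n+m+2 .
\]

In the remaining cases $x$ is constant. Then $f(x)$ lies in $G=\operatorname{span}\{g_i(x)\}$, and $r=\dim G<n$ since $p$ annihilates $G$.

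\emph{Case 3: $r<m$.} Say $g_1,\dots,g_r$ span $G$. Membership of $f,g_{r+1},\dots,g_m$ in $G$ imposes $(m+1-r)(n-r)$ conditions on the $0$--jet. For fixed $p$, the equations $p\,[g_i,g_j]=0$ with $i\le r<j$ impose $r(m-r)$ independent conditions on the matrices $Dg_j$. Unit covectors annihilating $G$ depend on $n-r-1$ parameters. The codimension is therefore at least $(m-r)n+1$.

\emph{Case 4: $r=m$.} The condition $f\in G$ has codimension $n-m$, and the $0$--jet determines the input, which is constant. Let $\Gamma=DF_u(x)$. By the Hautus test, some complex left eigenvector of $\Gamma$ annihilates $G$ and $\beta(x)$. For a fixed $0$--jet, the pair $(\Gamma,\beta(x))$ depends submersively on the rest of the jet: $Df$ moves $\Gamma$, and $Dg_2$ (or $D^2f$, if $m=1$) moves $\beta$. A real eigenpair depends on $n-m$ parameters and imposes $n+1$ conditions on $(\Gamma,\beta(x))$. For a nonreal eigenvalue both numbers double. The total codimension is at least $(n-m)+(m+1)=n+1$.

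Let $\mathcal Z$ be the closure of the union of these sets. Taking the closure preserves the dimension of a semialgebraic set. Avoiding $\mathcal Z$ over $K$ is an open condition. For any $\Sigma$, the map sending $(x,\Pi)$ to the jet of $\Sigma+\Pi$ at $x$, with $\Pi$ polynomial of degree at most $d$, is a submersion. The preimage of $\mathcal Z$ has codimension greater than $n$, so it projects to a null set of polynomials $\Pi$. This proves density and, for $\Sigma=0$, the last assertion.
\end{proof}

\subsection{Absorbing state errors}
Let $\Sigma_s$ be obtained from $\Sigma$ by replacing each $X\in\{f,g_1,\dots,g_m\}$ with
\begin{equation}\label{deform}
X-s\sum_{i=1}^m[g_i,[g_i,X]].
\end{equation}
When $m=1$ only the drift changes. Both of our main theorems rest on the next lemma.

\begin{lemma}\label{lem:steer}
Let $\Sigma$ be nondegenerate on $K$ and let $M>0$. There are $c,C,s_0>0$ and a finite--dimensional space $V$ of dyadic step functions with the following property. Let $|s|\le s_0$ and $0<\sigma\le s_0$. Let $\xi:[0,\tau]\to K$ be a trajectory of $\Sigma_s$ with input $\|u\|_\infty\le M$, and let
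\[
\|x-\xi(0)\|\le c\sigma,\qquad\|y-\xi(\tau)\|\le c\sigma .
\]
Then for some $v\in V$ with $\|v\|_\infty\le C\sqrt\sigma$, the input $u+v$ drives $\Sigma_{s+\sigma}$ from $x$ to $y$ in time $\tau$, along a trajectory within $C\sqrt\sigma$ of $\xi$.

If $\Sigma$ is regular on $K$, the same holds with $\Sigma$ in place of every $\Sigma_s$.
\end{lemma}

The oscillating inputs in Step 2 below are those behind the classical Goh and generalized Legendre conditions \cite{Kre}, \cite[Chapter 20]{AS}.

\begin{proof}
\emph{Step 1: localization.} Let $\Omega$ be the set of triples $\omega=(s,\xi(0),u)$ with $|s|\le1$, $\|u\|_\infty\le M$ and $\xi$ contained in $K$. It is compact when inputs are measured by $\|\cdot\|_*$. It suffices to prove the statement for $\omega$ near a given $\omega_0\in\Omega$ with $s=0$. Indeed, finitely many such neighborhoods cover all $\omega$ with $|s|$ small, and we can add the corresponding spaces $V$.

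Let $E_\omega(\sigma,h,v)$ be the endpoint of $\Sigma_{s+\sigma}$ from $\xi(0)+h$ under $u+v$, minus $\xi(\tau)$. Let $A_\omega v$ and $B_\omega(v,v)$ be its linear and quadratic Taylor terms in $v$ at the origin, with $B_\omega$ symmetric, and let $b_\omega=\partial_\sigma E_\omega(0)$. For $v$ in a fixed finite--dimensional space, the maps $E_\omega$ are defined on a common ball, are uniformly bounded in $C^3$, and depend continuously on $\omega$ in $C^0$. They therefore depend continuously on $\omega$ in $C^2$. We drop the subscript when $\omega=\omega_0$.

\emph{Step 2: second--order directions at $\omega_0$.} Let $P_t$ be the flow of $F_{u(\cdot)}$ from time $t$ to time $\tau$. Near $\xi(\tau)$ define the vector fields
\[
Y_i(t)=(P_t)_*g_i,\qquad G_{ij}=[Y_i,Y_j],\qquad W_i=[\dot Y_i,Y_i].
\]
The fields $Y_i$ and their spatial derivatives are Lipschitz in $t$, and $\dot Y_i=(P_t)_*[F_{u(t)},g_i]$. Thus $W_i=(P_t)_*[g_i,[g_i,F_{u(t)}]]$. If $\tilde\xi$ is the trajectory with input $u+v$, then $z(t)=P_t(\tilde\xi(t))$ solves $\dot z=\sum v_iY_i(t)(z)$ with $z(0)=\xi(\tau)$. Evaluating all fields at $\xi(\tau)$ from now on, we obtain
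\begin{equation}\label{AB}
Av=\sum_i\int_0^\tau v_iY_i,\qquad
B(v,v)=\sum_{i,j}\int_0^\tau v_i(t)\,DY_i(t)\Big(\int_0^tv_jY_j\Big)dt .
\end{equation}
In the same way, (\ref{deform}) gives
\begin{equation}\label{b}
b=-\sum_i\int_0^\tau W_i .
\end{equation}

Call \emph{generator} any vector $\int\chi^2W_i$ or $\int\chi^2G_{ij}$, with $i\ne j$ and $\chi\in C_c^\infty(0,\tau)$. We claim that for each generator $d$ there are smooth functions $w^k$, vanishing at $0$ and $\tau$, bounded and tending to $0$ weakly$^*$ in $L^\infty$, with $B(\dot w^k,\dot w^k)\to d$.

For any sequence $w=w^k$ of this kind, $\sum_j\int_0^t\dot w_jY_j=\sum_jw_jY_j-R(t)$, where $R(t)=\sum_j\int_0^tw_j\dot Y_j$ tends to $0$ uniformly. Integrating the term containing $R$ by parts gives
\[
B(\dot w,\dot w)=\sum_{i,j}\int\dot w_iw_j\,DY_i\,Y_j+\sum_{i,j}\int w_iw_j\,DY_i\,\dot Y_j+o(1).
\]
If only $w_i$ is nonzero, one more integration by parts turns this into $\frac12\int w_i^2W_i+o(1)$. So $w_i=2\chi\sin kt$ yields $\int\chi^2W_i$. If instead $w_i=\sqrt{2/k}\,\chi\cos kt$ and $w_j=\sqrt{2/k}\,\chi\sin kt$, the second sum tends to $0$ and the first tends to $\int\chi^2G_{ij}$. The claim follows.

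Furthermore, for fixed bounded $v$, formula (\ref{AB}) shows that $B(v,\cdot)$ is integration against a Lipschitz kernel. Hence
\begin{equation}\label{cross}
B(v,\dot w^k)\to0 .
\end{equation}

\emph{Step 3: separation.} Let $\mathcal C$ be the convex cone generated by the image of $A$ and the generators. We claim that $-b$ is interior to $\mathcal C$. Otherwise some covector $p\ne0$ is nonnegative on $\mathcal C$ and satisfies $p\,(-b)\le0$. Nonnegativity gives $pY_i\equiv0$, $pG_{ij}\equiv0$ (as $G_{ji}=-G_{ij}$), and $pW_i\ge0$ almost everywhere. By (\ref{b}), the inequality $p\,(-b)\le0$ then forces $pW_i=0$ almost everywhere. So $p\,DP_t(\xi(t))$ defines a degenerate Goh extremal, a contradiction. If $\Sigma$ is regular, the first two identities are already contradictory. Then $\mathcal C=\R^n$, and the claim also holds for the constant family, where $b=0$.

Choose a simplex with vertices in $\mathcal C$ that contains a ball of radius $\gamma>0$ about $-b$. Barycentric coordinates give generators $d_1,\dots,d_\nu$ and affine maps $v^0(z)$ and $\lambda_j(z)\ge0$ such that
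\begin{equation}\label{simplex}
b+Av^0(z)+\sum_j\lambda_j(z)\,d_j=z\qquad(\|z\|\le\gamma).
\end{equation}
We may take $v^0(z)$ to be dyadic step functions, since these are dense in $L^1$ and so have the same image under $A$ as all inputs.

\emph{Step 4: solving the equation near $\omega_0$.} Fix $\kappa>0$ with $\kappa\sum_j\lambda_j(z)\le\gamma/8$ for $\|z\|\le\gamma$. Using Step 2, choose inputs $e_{j\alpha}$, for $1\le j\le\nu$ and $0\le\alpha\le n$, one after the other. We require $B(e_{j\alpha},e_{j\alpha})$ to be very close to $d_j$ and, by (\ref{cross}), all cross terms to be very small. In this way
\begin{equation}\label{diag}
\Big\|B_\omega(e,e)-\sum_{j,\alpha}c_{j\alpha}^2d_j\Big\|\le\kappa\sum_{j,\alpha}c_{j\alpha}^2\qquad\text{for all }e=\sum c_{j\alpha}e_{j\alpha}
\end{equation}
holds at $\omega_0$ with $\kappa/3$ in place of $\kappa$. Since $B$ is continuous on $L^1$, we can replace the $e_{j\alpha}$ by dyadic step functions and keep (\ref{diag}) with $2\kappa/3$. Let $V$ be spanned by them and the $v^0(z)$. By Step 1, for all $\omega$ near $\omega_0$ we have (\ref{diag}) and $\|b_\omega-b+(A_\omega-A)v^0(z)\|\le\gamma/8$.

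Fix such an $\omega$. For each $j$, the $n+1$ vectors $A_\omega e_{j\alpha}$ are dependent. So there is $e_j=\sum_\alpha c_{j\alpha}e_{j\alpha}$ with $\sum_\alpha c_{j\alpha}^2=1$ and $A_\omega e_j=0$. Put
\[
e(z)=\sum_j\sqrt{\lambda_j(z)}\,e_j,\qquad v(z)=\sigma v^0(z)+\sqrt\sigma\,e(z),\qquad h=x-\xi(0).
\]
The term of order $\sqrt\sigma$ in Taylor's formula vanishes exactly, and therefore
\[
\sigma^{-1}E_\omega(\sigma,h,v(z))=b_\omega+A_\omega v^0(z)+B_\omega(e(z),e(z))+O(c+\sqrt\sigma),
\]
uniformly in $\omega$ and $z$. By (\ref{simplex}) and (\ref{diag}), this is within $\gamma/2$ of $z$ once $c\le\gamma/2$ and $s_0$ are small. The continuous map
\[
z\mapsto z-\sigma^{-1}E_\omega(\sigma,h,v(z))+\sigma^{-1}(y-\xi(\tau))
\]
then sends the ball $\|z\|\le\gamma$ into itself. At a fixed point, given by Brouwer's theorem, the endpoint is $y$. Finally $\|v(z)\|_\infty=O(\sqrt\sigma)$, and Gronwall's inequality gives the bound on the trajectory.
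\end{proof}

\section{Approximate bisimulation}

For our purposes a \emph{transition system} consists of a set of states $Q\subseteq\R^n$, a set of labels $L$, and a set of transitions $q\xrightarrow{\,l\,}q'$. Each state is its own output. We write $T\subseteq T'$ if all states and transitions of $T$ belong to $T'$. We use the notion of Girard and Pappas \cite{GP} in the form adopted in \cite{PGT}.

\begin{definition}
Transition systems $T_1$ and $T_2$ are \emph{$\varepsilon$--bisimilar} if there is a relation $R\subseteq Q_1\times Q_2$, projecting onto both factors, such that whenever $(q_1,q_2)\in R$:
\begin{itemize}
\item[(i)] $\|q_1-q_2\|\le\varepsilon$;
\item[(ii)] every successor of $q_1$ is related to some successor of $q_2$;
\item[(iii)] every successor of $q_2$ is related to some successor of $q_1$.
\end{itemize}
\end{definition}

The sampled and constrained control system is the transition system $T_\tau(\Sigma;K,U)$. Its states are the points of $K$ and its labels are the measurable inputs $u:[0,\tau]\to U$. It has the transition $x\xrightarrow{\,u\,}\x(\tau,x,u)$ whenever this trajectory stays in $K$ on $[0,\tau]$.

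\section{Approximately bisimilar symbolic models}\label{sec:bisim}

Given $\eta>0$, set $\delta=2\Lambda\eta$, and assume $\delta\le1$. Choose a finite set $L_\eta$ of $U$--valued step functions such that every $\bar U$--valued input is within $\eta$ of $L_\eta$ in the norm $\|\cdot\|_*$. Such a set is obtained by averaging on short intervals and chattering among finitely many points of $U$. The symbolic model $T_\eta(\Sigma)$ has:
\begin{itemize}
\item the states $[K^\eta]_\eta$;
\item the labels $L_\eta$;
\item a transition $q\xrightarrow{\,l\,}q'$ if $\x(\cdot,q,l)$ stays in $K^\delta$ and $\|q'-\x(\tau,q,l)\|\le\delta$.
\end{itemize}
This is an ordinary grid over--approximation. For regular systems it turns out to have essentially no spurious behavior.

\begin{theorem}\label{th:bisim}
Let $\Sigma$ be regular on $K^1$, as holds on an open and dense set of systems when $m\ge2$. There are $C,\eta_0>0$ such that, for all $\eta\le\eta_0$ and $\theta=C\sqrt\eta$, the finite model $T_\eta(\Sigma)$ is $\eta$--bisimilar to a transition system $T'$ with
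\begin{equation}\label{sandwich}
T_\tau(\Sigma;K,U)\subseteq T'\subseteq T_\tau(\Sigma;K^\theta,U^\theta).
\end{equation}
\end{theorem}

No condition links $\tau$ to the precision. The model has $O(\eta^{-n})$ states, which is the optimal order when $K$ has interior, because the states must be $\eta$--dense in $K$.

\begin{proof}
Let the states of $T'$ be the points $x$ with $[x]\in K^\eta$. They include $K$ and lie in $K^{2\eta}$. Let its transitions be those transitions $x\to y$ of $T_\tau(\Sigma;K^\theta,U^\theta)$ between such points for which $T_\eta(\Sigma)$ has a transition $[x]\to[y]$.

Let $x\xrightarrow{\,u\,}y$ in $T_\tau(\Sigma;K,U)$, and choose $l\in L_\eta$ with $\|u-l\|_*\le\eta$. By (\ref{lip}), $\x(\cdot,[x],l)$ is within $3\Lambda\eta/2$ of $\x(\cdot,x,u)$. It stays in $K^\delta$ and ends within $\delta$ of $[y]$. Thus $[x]\to[y]$, which proves (\ref{sandwich}).

Relate each $x$ to $[x]$. Conditions (i) and (ii) hold by construction. For (iii), let $q\xrightarrow{\,l\,}q'$, and let $x,y$ be any points with $[x]=q$ and $[y]=q'$. They are within $2\delta$ of the respective ends of $\xi=\x(\cdot,q,l)$. Apply the regular case of Lemma \ref{lem:steer} on $K^1$, with $\sigma=2\delta/c$. It gives an input within $O(\sqrt\eta)$ of $l$ that drives $x$ to $y$, along a trajectory within $O(\sqrt\eta)$ of $\xi$. For $C$ large this is a transition of $T'$.
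\end{proof}

Neither the slack $\theta$ nor the restriction to $m\ge2$ can be removed. Call the \emph{depth} of a state the supremum of the lengths of the paths issuing from it. Related states have equal depth. So a transition system with infinitely many finite depths is not $\varepsilon$--bisimilar to a finite one, for any $\varepsilon$.

\begin{example}
The system $\dot x=x+u$ on $\R^2$ is regular. Let $K=[-2,2]^2$ and $U=[-1,1]^2$. From $(1+s,0)$, with $0<s<1$, the longest possible stay in $K$ is $\log(1/s)$. Hence $T_\tau(\Sigma;K,U)$ itself has infinitely many finite depths.
\end{example}

\begin{example}\label{ex:one}
Let $K=[-1,1]^2$ and $U=[-1,1]$, and consider any system close enough to $\dot y=u$, $\dot z=z+y^2$. Straighten its input field by a change of coordinates close to the identity. On a neighborhood of $K^1$ it becomes $\dot y=u+e(y,z)$, $\dot z=\Phi(y,z)$, where $e$ is small and $\Phi$ is $C^2$--close to $z+y^2$. The minimizer $y_*(z)$ of $\Phi(\cdot,z)$ is $C^1$--small. The minimum $\phi(z)$ has positive derivative and a zero $z_*$ near $0$.

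Start at $(y_*(z_0),z_0)$ with $z_0>z_*$. Every trajectory has $\dot z\ge\phi(z_0)>0$ until it leaves $K^1$, so it leaves in bounded time. On the other hand, a small input maintains $y=y_*(z)$. The resulting trajectory solves $\dot z=\phi(z)$, and its stay in $K$ tends to infinity as $z_0\downarrow z_*$. Therefore, on an open set of single--input systems, no $T'$ satisfying (\ref{sandwich}) with $\theta\le1$ has a finite approximately bisimilar model.
\end{example}

\section{Digital control systems}

Suppose now that the input can be updated only $N$ times per sampling period. Let $T^N_\tau(\Sigma;K,U)$ be the part of $T_\tau(\Sigma;K,U)$ whose labels are $N$--step functions. Let $T^N_\eta(\Sigma)$ be defined like $T_\eta(\Sigma)$, with the labels replaced by the $N$--step functions with values in a finite $(\eta/\tau)$--dense subset of $U$.

\begin{theorem}\label{th:digital}
Let $\Sigma$ be regular on $K^1$. There is $N_0$ such that, for every multiple $N$ of $N_0$, Theorem \ref{th:bisim} holds with $T^N_\tau$ and $T^N_\eta$ in place of $T_\tau$ and $T_\eta$.
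\end{theorem}

The point is that $N_0$ does not depend on $\eta$: one update rate serves all precisions.

\begin{proof}
The space $V$ of Lemma \ref{lem:steer} is finite--dimensional, so it consists of $N_0$--step functions for some $N_0$. Every $U$--valued $N$--step input is within $\eta$ of a label in the norm $\|\cdot\|_*$. Every corrected input $l+v$, with $v\in V$, is again an $N$--step function. The proof of Theorem \ref{th:bisim} now applies unchanged.
\end{proof}

\begin{example}
For the pendulum of \cite{PGT} we have $\dot x_1=x_2$ and $g=(0,1)$. The identity $p_2\equiv0$ then forces $p_1\equiv0$. So the pendulum is regular on every compact set, with or without friction, including around the upright position. The unicycle is regular as well, since $g_1$, $g_2$ and $[g_1,g_2]$ span $\R^3$, although its linearization at rest is not stabilizable.
\end{example}

\section{Symbolic control design}

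Example \ref{ex:one} rules out a generic bisimulation theorem for single--input systems. We now show that synthesis is nevertheless generically complete for all $m\ge1$, with inputs confined to $U$.

To include reactive specifications, we let an environment select the drift from a finite family $(f_a)_{a\in\mathcal A}$ at each sampling time. Thus $\Sigma=((f_a)_{a\in\mathcal A},g_1,\dots,g_m)$, and a one--element set $\mathcal A$ gives back the previous setting. We call $\Sigma$ nondegenerate if each $(f_a,g_1,\dots,g_m)$ is. By Theorem \ref{th:gen} this holds on an open and dense set. The deformation (\ref{deform}) is applied to every $f_a$. Let $\Sigma_{s,r}$ be the system $\Sigma_s$ with its input fields multiplied by $e^r$.

\begin{definition}
A \emph{specification} consists of a nonempty set $X_0\subseteq K$ and a cost $J$. The cost assigns a number in $[-1,1]$ to each sequence $(a_k,\xi_k)_{k\ge0}$, where $a_k\in\mathcal A$ and the \emph{segments} $\xi_k:[0,\tau]\to\R^n$ are continuous. We require that $J=1$ if some segment leaves $K$, and that
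\[
\big|J\big((a_k,\xi_k)_k\big)-J\big((a_k,\xi'_k)_k\big)\big|\le\sup_k\|\xi_k-\xi_k'\|_\infty .
\]
\end{definition}

After scaling and truncation, this covers discounted and long--run average costs of the state, and the robustness degree of temporal logic formulas \cite{FP}.

Given $Q\subseteq\R^n$, a set of inputs $L$ and $\delta\ge0$, consider the following game. The environment picks $y_0\in X_0$. Then, in round $k$:
\begin{itemize}
\item a state $q_k\in Q$ with $\|q_k-y_k\|\le\delta$ is selected;
\item the environment picks $a_k$, and then the controller picks $u_k\in L$;
\item $\xi_k$ is the resulting trajectory from $q_k$, and $y_{k+1}=\xi_k(\tau)$.
\end{itemize}
The controller pays $J$, or $1$ if some segment fails to exist. In the \emph{pessimistic} game the environment selects $q_k$, and in the \emph{optimistic} game the controller does. The respective values $\operatorname{val}^+(Q,L,\delta)$ and $\operatorname{val}^-(Q,L,\delta)$ are the infimum, over controller strategies, of the supremum of the cost over the resulting plays. We use three instances.
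\begin{itemize}
\item The \emph{true value} $\rho$ has $Q=\R^n$, all measurable $U$--valued inputs, and $\delta=0$.
\item The \emph{symbolic values} are $v_\eta^\pm=\operatorname{val}^\pm(\eta\mathbb Z^n,L_\eta,2\Lambda\eta)$. Leaving $K$ costs $1$, so these games are in effect played on the finite model $T_\eta$ of Section \ref{sec:bisim}, with one transition relation for each $a\in\mathcal A$.
\item The auxiliary values $\rho^\pm_\delta$ have $Q=\R^n$ and all measurable $\bar U$--valued inputs.
\end{itemize}
Finally, let $I_\eta(\Sigma)=[v_\eta^--2\Lambda\eta,\ v_\eta^++2\Lambda\eta]$, and let $|I_\eta(\Sigma)|$ be its length.

\begin{theorem}\label{th:main}
Let $m\ge1$ and consider any specification.
\begin{itemize}
\item[(i)] For every system, $\rho\in I_\eta(\Sigma)$. Any strategy for the pessimistic symbolic game, fed with the quantized states $[x(k\tau)]$, controls $\Sigma$ with an additional cost of at most $2\Lambda\eta$.
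\item[(ii)] For a residual set of systems, $|I_\eta(\Sigma)|\to0$ as $\eta\to0$.
\item[(iii)] Let $\Sigma$ be nondegenerate on $K$. There are $s_0,C>0$, independent of the specification, such that for small $\eta$ the length $|I_\eta(\Sigma_{s,r})|$ is bounded by a measurable function of $(s,r)\in[-s_0,s_0]^2$ whose integral is at most $C\sqrt\eta$. For almost every $(s,r)$ in this square,
\[
|I_\eta(\Sigma_{s,r})|=O(\eta^\alpha)\qquad\text{for all }\alpha<1/2.
\]
\end{itemize}
\end{theorem}

In (iii), one constant $\Lambda$ is used for the whole family. All comparisons in the proof follow one pattern. The controller of a first game runs a fictitious play of a second game, with the same $y_0$ and $a_k$, following a given strategy there. Suppose the segments of the two plays stay within $\theta$ of each other as long as the fictitious ones lie in $K$. Then the first value is at most the second plus $\theta$. This is trivial if the second value is $1$. Otherwise nearly optimal strategies keep all fictitious segments in $K$, and the Lipschitz property of $J$ applies.

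\begin{proof}
\emph{Step 1: symbolic and auxiliary values.} With $\delta=2\Lambda\eta$ we claim
\begin{equation}\label{compare}
\rho^-_\delta\le v_\eta^-\le\rho^-_{\eta/2}+\delta\le\rho+\delta,\qquad
\rho-\delta\le v_\eta^+\le\rho^+_{2\delta}+\delta .
\end{equation}
The inequalities $\rho_\delta^-\le v^-_\eta$ and $\rho^-_{\eta/2}\le\rho$ hold because the controller has more options on the left.

For $v^-_\eta\le\rho^-_{\eta/2}+\delta$, answer a fictitious state $x_k$ and input $u_k$ by $[x_k]$ and a label within $\eta$ of $u_k$. The segments differ by at most $3\Lambda\eta/2$. The next selection is legal, since $3\Lambda\eta/2+\eta/2+\eta/2\le\delta$.

For $\rho\le v^+_\eta+\delta$, let the fictitious environment select $[x(k\tau)]$, and apply the label prescribed by the symbolic strategy. The segments differ by at most $\Lambda\eta/2$, so the next selection is legal.

For $v_\eta^+\le\rho^+_{2\delta}+\delta$, use the same state $q_k$ in both plays, and a label within $\eta$ of the fictitious input. The segments differ by at most $\Lambda\eta$, so $q_{k+1}$ is within $2\delta$ of the fictitious endpoint. This proves (\ref{compare}) and (i).

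\emph{Step 2: semicontinuity.} The value $\rho_\delta^+$ is nondecreasing in $\delta$, the value $\rho^-_\delta$ is nonincreasing, and they agree at $\delta=0$. Set
\[
\hat\rho^+_\delta=\inf_{\delta'>\delta}\rho^+_{\delta'},\qquad
\hat\rho^-_\delta=\sup_{\delta'>\delta}\rho^-_{\delta'},\qquad
\Delta_\delta=\hat\rho^+_\delta-\hat\rho^-_\delta\ge0 .
\]
Then $\Delta_\delta$ is nondecreasing in $\delta$, and (\ref{compare}) gives
\begin{equation}\label{length}
|I_\eta|\le\Delta_{4\Lambda\eta}+6\Lambda\eta .
\end{equation}
Let $0<\kappa<\delta'$. If $\Sigma'$ is close enough to $\Sigma$, then segments of the two systems with the same initial state and input differ by at most $\kappa$, provided one of them lies in $K$. Copying states and inputs gives
\[
\rho^+_{\delta'-\kappa}(\Sigma')\le\rho^+_{\delta'}(\Sigma)+\kappa,\qquad
\rho^-_{\delta'}(\Sigma)\le\rho^-_{\delta'-\kappa}(\Sigma')+\kappa .
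\]
Hence $\hat\rho^+_\delta$, $-\hat\rho^-_\delta$ and $\Delta_\delta$ are upper semicontinuous functions of the system.

\emph{Step 3: the translation inequality.} Let $\Sigma$ be nondegenerate on $K$. Apply Lemma \ref{lem:steer} to each drift $f_a$, with $M$ a bound on $2\bar U$. Take common constants, with $s_0\le1/2$. For small $\delta$, put $\sigma=2\delta/c$ and $\theta=C_1\sqrt\delta$, with $C_1$ large. We claim that for $|s|,|r|\le s_0$,
\begin{equation}\label{key}
\rho^+_\delta(\Sigma_{s+\sigma,r+\theta})\le\rho^-_\delta(\Sigma_{s,r})+\theta .
\end{equation}
Regard $\Sigma_{s,r}$ as $\Sigma_s$ with the input set $e^r\bar U$. The controller of the pessimistic game runs a fictitious optimistic play, and keeps the points $y_k$ of the two plays equal. In round $k$ the real and fictitious states are both within $\delta$ of $y_k$, so they are within $c\sigma$ of each other. Once $a_k$ is known, the fictitious strategy gives an input $u_k$ with values in $e^r\bar U$, and a segment $\xi_k$.

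By Lemma \ref{lem:steer}, some input $u_k+v$ drives $\Sigma_{s+\sigma}$ from the real state exactly to $\xi_k(\tau)$. Both $\|v\|_\infty$ and the distance between the segments are at most $C\sqrt\sigma$. Since $\bar U$ is convex,
\[
e^{r+\theta}\bar U=e^r\bar U+e^r(e^\theta-1)\bar U .
\]
As $\bar U$ contains a ball about the origin, $u_k+v$ takes values in $e^{r+\theta}\bar U$ when $C_1$ is large. This proves (\ref{key}).

\emph{Step 4: averaging.} Apply (\ref{key}) with $2\delta$ in place of $\delta$, and let $\sigma,\theta$ be the corresponding numbers. We get
\[
\hat\rho^+_\delta(\Sigma_{s+\sigma,r+\theta})\le\hat\rho^-_\delta(\Sigma_{s,r})+\theta .
\]
The functions $\hat\rho^\pm_\delta(\Sigma_{s,r})$ are measurable by Step 2, and bounded by $1$ in absolute value. Translating the square $S=[-s_0,s_0]^2$ by $(\sigma,\theta)$ changes their integrals by at most $4s_0(\sigma+\theta)$. Therefore
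\[
\int_S\Delta_\delta(\Sigma_{s,r})\,ds\,dr\le4s_0^2\theta+4s_0(\sigma+\theta)\le C_2\sqrt\delta .
\]
With (\ref{length}), this is the first assertion of (iii). For $0<\alpha<1/2$, the series $\sum_j2^{\alpha j}\Delta_{2^{-j}}(\Sigma_{s,r})$ is integrable over $S$, and so is finite almost everywhere. By monotonicity, $\Delta_\delta(\Sigma_{s,r})=O(\delta^\alpha)$ at those points. Letting $\alpha$ increase to $1/2$ along a sequence proves (iii).

Finally, the set
\[
\mathcal G=\bigcap_{j\ge1}\ \bigcup_{\delta>0}\{\Sigma:\Delta_\delta(\Sigma)<1/j\}
\]
is a $G_\delta$ by Step 2. Every nondegenerate system is a limit of systems $\Sigma_{s,r}\in\mathcal G$, and nondegenerate systems are dense. So $\mathcal G$ is residual, and (\ref{length}) gives (ii).
\end{proof}

If $\Sigma$ is regular, the second form of Lemma \ref{lem:steer} shows that (iii) holds without the deformation (\ref{deform}). It is then enough to vary the size $e^r$ of the input set.

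We now specialize to linear temporal logic (LTL). Let $K=[-M,M]^n$, with $M$ an integer, and let $X_0$ be a finite union of rational boxes. An atomic proposition is either a test on $a_k$, with value $\pm1$, or a $1$--Lipschitz function of the state. The latter is evaluated at the start of the segment, or minimized or maximized over it. The robustness degree $\operatorname{rob}_\varphi$ of a formula $\varphi$ is built from these values by sign changes, infima and suprema \cite{FP}. It is $1$--Lipschitz, and its sign, when nonzero, is the truth value of $\varphi$. Let $J_\varphi$ be the truncation to $[-1,1]$ of
\[
\max\Big\{-\operatorname{rob}_\varphi,\ \sup_k\|\xi_k\|_\infty-M+1\Big\}.
\]
Then $-\rho$ is the best margin with which a controller can enforce $\varphi$ together with $\|x\|<M-1$.

\begin{corollary}
There is one residual set of systems on which $|I_\eta|\to0$ for all these specifications. An algorithm, given access to $\Sigma$ and to the atomic propositions with arbitrary accuracy, and given bounds on the first derivatives of $\Sigma$, does the following for each system in this set and each $\varepsilon>0$. It computes $\rho$ within $\varepsilon$, and returns a finite--state controller with $U$--valued, piecewise constant inputs and cost at most $\rho+\varepsilon$. In particular it decides whether the specification can be enforced, unless the best margin is exactly zero.
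\end{corollary}

\begin{proof}
There are countably many formulas and choices of $M$ and $X_0$, and the $1$--Lipschitz functions on $K$ are separable. So a countable family of these costs is uniformly dense among them. Changing the cost uniformly by $\kappa$ changes $\Delta_\delta$ by at most $2\kappa$. The intersection of the countably many corresponding sets $\mathcal G$ therefore serves all specifications.

In the symbolic games, $J_\varphi$ takes finitely many values and has $\omega$--regular sublevel sets. By the B\"uchi--Landweber theorem \cite{BL}, the values and finite--state optimal strategies can be computed. Numerical errors are harmless. Computing the atomic values and the norms of segments within $\delta=2\Lambda\eta$ changes the values by at most $\delta$. The test $\|q_k-y_k\|\le\delta$ may be answered either way for distances between $\delta$ and $2\delta$. This only replaces $\rho^-_\delta$ and $\rho^+_{2\delta}$ in (\ref{compare}) by $\rho^-_{2\delta}$ and $\rho^+_{3\delta}$. Now halve $\eta$ until the resulting interval is shorter than $\varepsilon$, and apply Theorem \ref{th:main}(i).
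\end{proof}

The conclusion of Theorem \ref{th:main}(ii) does not hold for every system, or even for every nondegenerate one.

\begin{example}
Consider $\dot y=u$, $\dot z=y^2-z^2$, with $U=[-1,1]$, $M=3$ and $X_0=\{(0,1)\}$. It is nondegenerate, since $g=(1,0)$ and $[g,[g,f]]=(0,2)$. Let $\varphi$ require that $z<-1/2$ at some time. True trajectories keep $z>0$, so $\rho\ge1/2$.

In the optimistic game the controller waits with $u=0$ until $z<\delta$, and then displaces the state across $z=0$. It waits until $z=-1/2$, raises $y$ to $1$ at unit speed, and holds it there. The state stays in $[-1,1]^2$. Thus $\rho^-_\delta\le0$ for all $\delta>0$, and $|I_\eta|\ge1/2$ for all $\eta$, by (\ref{compare}). Here $\Sigma_s$ is $\dot z=y^2-z^2-2s$. The crossing is real for $s>0$, and is absent from all sufficiently fine models for $s<0$.
\end{example}

\section{Discussion}\label{sec:disc}

We now relate the results to the four groups listed in the introduction.

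\textbf{Approximate bisimulation:} In \cite{PGT,GPT} the contraction of the flow absorbs the quantization error. In Theorems \ref{th:bisim} and \ref{th:digital} the input absorbs it, so unstable equilibria, multiple attractors and chaotic drifts are all allowed. The cost is the slack in (\ref{sandwich}). The unstable counterexample of \cite{PGT} has no effective input, which is the one case left out of Theorem \ref{th:main}.

\textbf{Sound abstractions:} The models of \cite{Tab,ZPMT,RWR} yield correct controllers, but a failure to find one is inconclusive. Our pessimistic game is a model of this type. Theorem \ref{th:main} shows that generically it loses nothing in the limit, and the optimistic game certifies how much is lost at each resolution.

\textbf{Robust completeness:} Fr\"anzle \cite{Fra} and Asarin and Bouajjani \cite{AB} showed that verification is decidable for systems whose behavior is insensitive to small noise. Liu \cite{Liu17} placed a finite model between two versions of a system with different levels of additive disturbance. In the absence of such insensitivity, these results do not determine what the unperturbed system can do. The identity $\lim_{\delta\to0}\Delta_\delta=0$ is an insensitivity property of this kind, and we have proved that it is generic. The obstacle is that noise acts in all $n$ directions, whereas the input may act in only one.

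\textbf{Structured problems:} Convergence of abstractions is proved in \cite{RR} for leavable optimal control problems, and complete pairs of abstractions are built in \cite{SMMGA} for monotone systems with lower--closed specifications. The closest result is \cite{Liu21}, which assumes local controllability around a trajectory realizing the specification. That assumption fails along the trajectories $y=y_*(z)$ of Example \ref{ex:one}, for an open set of systems. The use of a parameter to discard exceptional cases has a precedent in the work of Colonius and Kliemann \cite{CK}. They compare control sets with chain control sets for all but countably many input ranges, under an inner--pair condition. For $m\ge2$, our argument is a uniform version of known facts on second--order openness \cite{AS} and on the generic absence of Goh extremals \cite{CJT}. The main new ingredients are the deformation (\ref{deform}), which works where local controllability fails, and the translation inequality (\ref{key}).

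Several limitations remain. Genericity refers to the class of all control--affine systems, and a structured subclass may consist of exceptional ones; for these, nondegeneracy has to be checked directly. The constants come from compactness and are not explicit, although the stopping test based on $|I_\eta|$ does not need them. The number of symbolic states still grows exponentially with $n$. We do not know whether Theorem \ref{th:main}(ii) holds when the rate at which the input can be updated is prescribed in advance.

\end{document}
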